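\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\M}{\overline{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}

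\begin{document}

\title[Gopakumar--Vafa invariants in imprimitive classes]{Gopakumar--Vafa invariants of holomorphic symplectic varieties in imprimitive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the genus zero part of the integrality conjecture of Cao, Oberdieck and Toda for all holomorphic symplectic fourfolds and all curve classes. With one or two marked points we obtain a stronger statement, valid in every dimension: the Gopakumar--Vafa invariants come from algebraic cycles with integer coefficients. In genus one the invariants were defined only for primitive classes. We give a multiple cover formula which extends the definition to all classes, and prove that it produces integers. The proofs apply the Kawasaki--Riemann--Roch theorem to the reduced virtual structure sheaf.
\end{abstract}
\maketitle

\section{Introduction}

Gromov--Witten (GW) invariants are rational numbers, and one expects them to be universal linear combinations of integers, called Gopakumar--Vafa (GV) invariants. Ionel and Parker \cite{IP} proved this for Calabi--Yau threefolds, and in genus zero for closed semipositive symplectic manifolds. Formulas for Calabi--Yau fourfolds were proposed by Klemm and Pandharipande \cite{KP}.

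On a holomorphic symplectic variety the ordinary GW invariants of nonzero classes vanish, and one works with reduced invariants. Cao, Oberdieck and Toda \cite{COT} introduced GV invariants for the reduced theory of fourfolds and conjectured that they are integers. Their genus zero formula, suggested by the twistor space, applies to every curve class. They verified its integrality for primitive classes, for products of K3 surfaces, for $T^*\PP^2$, and with one marked point for the Hilbert square of a K3 surface. In positive genus the multiple covers are hard to control even heuristically. Apart from some special cases, the invariants of \cite{COT} are then defined for primitive classes only.

In this paper we treat arbitrary classes in genus zero and one. We prove the genus zero conjecture in full. For one or two marked points we prove it in every dimension and at the level of cycles, so that each uniruled divisor receives an integer multiplicity. In genus one we give a definition for all classes and prove integrality for all fourfolds. In this definition the $k$-fold covers of rational curves enter with the weight $2k\cos(k\pi/3)$. We do not address the genus two part of the conjecture.

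The integers come from K-theory. Givental and Tonita \cite{GT} showed how to express K-theoretic GW invariants through cohomological ones by the Kawasaki--Riemann--Roch (KRR) theorem. Chou and Lee \cite{CL} and Chou \cite{Ch} used their method to deduce genus zero GV integrality in the ordinary theory. We combine it with the vanishing of contributions of broken curves in reduced theories, familiar from \cite{OP} and \cite{Ma}. This makes the KRR formula linear in the GW invariants, with coefficients which do not depend on the variety. We never compute these coefficients. Their classes modulo integers are all we need, and we read them off from examples.

Section \ref{sec:reduced} recalls reduced GW theory, and Section \ref{sec:krr} the facts we need from K-theory. In Section \ref{sec:gv} we define the GV invariants and state the main results, Theorems \ref{thm:zero} and \ref{thm:one}. In Section \ref{sec:strata} we describe the Kawasaki strata and prove Theorem \ref{thm:zero}. Section \ref{sec:one} contains the proof of Theorem \ref{thm:one} and closes with a computation for a Lagrangian plane.

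\section{Reduced Gromov--Witten theory}\label{sec:reduced}

Let $X$ be a connected complex projective manifold of dimension $2n$ with a nondegenerate holomorphic two-form $\eta$. We do not assume that $X$ is simply connected. Chow groups have rational or complex coefficients. For $0\ne\beta\in H_2(X,\Z)$ let $\M_{g,m}(\beta)$ be the stack of stable maps, with universal curve $\pi$ and universal map $f$.

The composition $f^*T_X\simeq f^*\Omega_X\to\omega_\pi$ induces a \emph{cosection}
\[
s:R^1\pi_*f^*T_X\longrightarrow R^1\pi_*\omega_\pi=\OO .
\]
It is surjective because the maps are nonconstant, and it descends to the absolute obstruction sheaf. Passing to its kernel gives the reduced perfect obstruction theory (see \cite{MP}, \cite{KL} and \cite{Pr}). The reduced class $[\M_{g,m}(\beta)]^{\red}$ has dimension $2n-2+m$ for $g=0$ and $m+1$ for $g=1$. We write $\OO^{\red}$ for the corresponding virtual structure sheaf \cite{Lee}, and
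\[
\langle\gamma_1,\ldots,\gamma_m\rangle_{g,\beta}=\int_{[\M_{g,m}(\beta)]^{\red}}\prod_i\ev_i^*\gamma_i .
\]

We will use the following theorem of Kiem and Li \cite{KL}. If the obstruction sheaf of a perfect obstruction theory surjects onto $\OO$, then the support of the intrinsic normal cone lies in the kernel. In particular the virtual class is zero.

Let $\fM$ be the stack of unmarked prestable curves of genus zero, and let $\fC^r$ be the $r$-th fiber power of its universal curve. Denote by $U^r_\beta$ the pullback of $\fC^r$ along $\nu:\M_{0,0}(\beta)\to\fM$. The reduced theory gives a virtual pullback $\nu^!$, which commutes with proper pushforward (see \cite{Man}, and \cite{BS} for the Chow groups of these stacks). The class $[U^r_\beta]=\nu^![\fC^r]$ has dimension $2n-2+r$. The map $\M_{0,r}(\beta)\to U^r_\beta$ is the base change of a proper birational map to $\fC^r$, so it sends the reduced class to $[U^r_\beta]$. Let $\omega_i$ be the first Chern class of the relative dualizing sheaf of the $i$-th factor.

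\begin{lemma}\label{lem:broken}
Let $r\ge1$ and $\Theta\in A_*(\fC^r)$. There is a polynomial $p$, depending only on the restriction of $\Theta$ over the locus of smooth curves, such that
\[
\nu^!\Theta=p(\omega_1,\ldots,\omega_r)\cap[U^r_\beta]
\]
for all $X$ and $\beta$.
\end{lemma}

\begin{proof}
Over the locus of smooth curves, $\fC^r$ is $[(\PP^1)^r/PGL_2]$, whose Chow ring is generated by the $\omega_i$. By excision it suffices to show that $\nu^!$ kills the classes supported over nodal curves. These are pushed forward from the stack of curves with a chosen node and an ordering of its two sides. An unmarked stable map of genus zero is nonconstant on both sides of a node, so each side has its own surjective cosection. Restriction to the two sides is surjective on $H^1$. Hence the two cosections give a surjection onto $\OO^2$, and the reduced obstruction sheaf still surjects onto $\OO$. By \cite{KL} the cone is supported in the kernel. The virtual pullback therefore factors through $c_1(\OO)=0$.
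\end{proof}

Put $\kappa_a(\gamma)=\pi_*(\omega^af^*\gamma)$. Then $\kappa_1(1)=-2$. The class $\kappa_2(1)$ comes from $\fM$ and vanishes on $BPGL_2$, so it kills $[U^r_\beta]$.

\begin{example}\label{ex:product}
Let $C$ be a smooth rational curve on a projective K3 surface $S$, and let $A$ be an abelian variety of dimension $2n-2$. Take $X=S\times A$ and $\beta=d[C]$. The reduced genus zero invariant of $S$ in this class is $d^{-3}$ (see \cite{Ma}). The divisor equation gives
\[
\ev_*[\M_{0,m}(\beta)]^{\red}=d^{m-3}\,[C^m\times A],
\]
where $A$ is embedded diagonally. In genus one with $n=2$, the factor $A$ contributes the obstruction bundle $R^1\pi_*\OO\otimes T_A$. Its Euler class is $\lambda_1^2=0$. Thus $[\M_{1,1}(\beta)]^{\red}=0$.
\end{example}

\section{The Kawasaki--Riemann--Roch theorem}\label{sec:krr}

For a projective scheme $Z$ let $\tau:K_0(Z)\to A_*(Z)$ be the Riemann--Roch map of Baum, Fulton and MacPherson. It has two integrality properties. Let $F\in K_0(Z)$.
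\begin{enumerate}
\item[(I1)] If $\dim Z\le d$, the $d$-dimensional component of $\tau(F)$ is a cycle with integer coefficients, namely the generic lengths of $F$.
\item[(I2)] If $E$ is a class in the topological K-theory of $Z$, then $\int\ch(E)\cap\tau(F)\in\Z$ (see \cite{BFM}).
\end{enumerate}

Let $M$ be a Deligne--Mumford quotient stack with projective coarse space, equipped with a perfect obstruction theory which has a global resolution. The stacks $\M_{g,m}(\beta)$ with the reduced theory are of this kind. The connected components $Y$ of the inertia stack of $M$ are called \emph{Kawasaki strata}. On $Y$ every bundle $V$ splits into eigenbundles $V_\zeta$ of the tautological automorphism, and we set $\Tr V=\sum\zeta V_\zeta$. The virtual tangent bundle of $M$ splits into a fixed part $T_Y$ and a moving part $N_Y$. The fixed part of the obstruction theory defines a virtual class $[Y]^{\vir}$.

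\begin{theorem}[\cite{To}, \cite{EG}, \cite{RS}]\label{thm:krr}
For $V\in K^0(M)$ and a morphism $u:M\to Z$ to a projective scheme,
\[
\tau\bigl(u_*(\OO^{\vir}\otimes V)\bigr)=\sum_Yu_*\left(\frac{\ch(\Tr V)\,\Td(T_Y)}{\ch(\Tr\Lambda_{-1}N_Y^\vee)}\cap[Y]^{\vir}\right).
\]
\end{theorem}

When $Z$ is a point this is Tonita's virtual Kawasaki formula \cite{To}. The form above combines the virtual localization and Riemann--Roch theorems of Ravi and Sreedhar \cite{RS} with the Riemann--Roch theorem of Edidin and Graham \cite{EG} for the map to the coarse space.

We say that $\gamma\in H^j(Z,\Z)$ \emph{lifts} if there is a class $E$ in the even or odd topological K-theory of $Z$ with $\ch(E)=\gamma+(\text{terms of higher degree})$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If $H^*(Z,\Z)$ is torsion free, or if $\dim Z\le3$, then every class lifts.
\item If $X$ is a holomorphic symplectic fourfold, then every class in $H^4(X,\Z)$ lifts.
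\end{enumerate}
\end{lemma}

\begin{proof}
A class lifts if it survives in the Atiyah--Hirzebruch spectral sequence, whose differentials take torsion values. This settles the torsion free case. Classes of degree at most two always survive. If $\dim Z\le3$, the only differential left is $H^3\to H^6$, and $H^6(Z,\Z)$ is free.

In (2) the only differential is the integral Bockstein of $Sq^2\gamma$, a torsion class in $H^7(X,\Z)$. Its linking number with a torsion class $y\in H^2(X,\Z)$ is $\frac12\int_XSq^2\gamma\cdot y$. Since $w_2(X)=0$, the Wu and Cartan formulas give
\[
\int_XSq^2\gamma\cdot y\equiv\int_X\gamma\,y^2=0\pmod 2 .
\]
The linking form is nondegenerate, so the differential vanishes.
\end{proof}

\section{Gopakumar--Vafa invariants}\label{sec:gv}

If $F$ is a function on nonzero effective classes, put
\[
(S_kF)_\beta=\sum_{k\beta'=\beta}F_{\beta'} .
\]
When $H_2(X,\Z)$ is torsion free this is $F_{\beta/k}$, or zero if $k$ does not divide $\beta$. We have $S_kS_l=S_{kl}$. Let $\DD_R$ be the ring of formal sums $\sum_{k\ge1}a_kS_k$ with $a_k\in R$. It acts on such functions, and an element is invertible if $a_1$ is a unit of $R$.

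\begin{definition}[\cite{COT}]
The genus zero GV invariants are given by
\[
\langle\gamma_1,\ldots,\gamma_m\rangle_0=\Bigl(\sum_kk^{m-3}S_k\Bigr)\,n_0(\gamma_1,\ldots,\gamma_m).
\]
The same relation defines classes $\GV^m_\beta$ in terms of $\GW^m_\beta=\ev_*[\M_{0,m}(\beta)]^{\red}$.
\end{definition}

For $m=1,2$ the image of $\ev:\M_{0,m}(\beta)\to X^m$ has dimension at most $2n-2+m$. For $m=1$ this holds because $X$ is not uniruled. For $m=2$ the image consists of pairs of rationally equivalent points, so it is isotropic for $(\eta,-\eta)$ by Mumford's theorem \cite{Mu}. In these two cases $\GW^m_\beta$ and $\GV^m_\beta$ are therefore well defined cycles with rational coefficients, and not only cycle classes.

\begin{theorem}\label{thm:zero}
Let $X$ be a projective holomorphic symplectic manifold and let $\beta\ne0$.
\begin{enumerate}
\item The cycles $\GV^1_\beta$ and $\GV^2_\beta$ have integer coefficients.
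\item Suppose that $\dim X=4$, or that $H^*(X,\Z)$ is torsion free. Then $n_{0,\beta}(\gamma_1,\ldots,\gamma_m)\in\Z$ for all $m\ge1$ and all $\gamma_i\in H^*(X,\Z)$.
\end{enumerate}
\end{theorem}

Now let $\dim X=4$. Write $\sigma(k)$ for the sum of the divisors of $k$, and let
\[
\varepsilon_k=2\cos\frac{k\pi}{3}=1,\,-1,\,-2,\,-1,\,1,\,2,\ldots\qquad(k=1,2,3,\ldots).
\]

\begin{definition}\label{def:one}
For $\gamma\in H^4(X,\Z)$ define $\mu_\beta(\gamma)$ and the genus one GV invariants $n_{1,\beta}(\gamma)$ by
\begin{align*}
\langle\gamma,c_2(X)\rangle_0&=\Bigl(\sum_k\frac{\varepsilon_k}{k}S_k\Bigr)\mu(\gamma),\\
\langle\gamma\rangle_1&=\Bigl(\sum_k\sigma(k)S_k\Bigr)n_1(\gamma)-\frac1{24}\Bigl(\sum_kk\varepsilon_kS_k\Bigr)\mu(\gamma).
\end{align*}
\end{definition}

For primitive $\beta$ this reads $\langle\gamma\rangle_{1,\beta}=n_{1,\beta}(\gamma)-\frac1{24}\langle\gamma,c_2(X)\rangle_{0,\beta}$, which is the definition in \cite{COT}.

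\begin{theorem}\label{thm:one}
Let $X$ be a projective holomorphic symplectic fourfold. Then $n_{1,\beta}(\gamma)\in\Z$ for all $\beta\neq0$ and all $\gamma\in H^4(X,\Z)$.
\end{theorem}

\begin{remark}
Comparing coefficients gives $\sum\frac{\varepsilon_k}kS_k=(1-S_2)(1-S_3)\sum\frac1kS_k$. Hence
\begin{equation}\label{eq:mu}
(1-S_2)(1-S_3)\,\mu(\gamma)=n_0(\gamma,c_2(X)),
\end{equation}
and the numbers $\mu_\beta(\gamma)$ are integers by Theorem \ref{thm:zero}(1).
\end{remark}

\begin{remark}
Integrality determines a formula of this kind only up to integral changes of variables. We have normalized ours so that the invariants vanish in the two examples of Section \ref{sec:one}, and so that unramified covers of elliptic curves have their usual weight $\sigma(k)$. We make no claim about the enumerative meaning of $n_{1,\beta}$. The powers $k^{-1}$ and $k$ are those which appear in Oberdieck's multiple cover conjecture \cite{Ob} for varieties of $K3^{[n]}$-type.
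\end{remark}

\section{The proof of Theorem \ref{thm:zero}}\label{sec:strata}

Assume that $g=0$ and $m\ge1$, or that $g=m=1$. Let $V$ be either $\OO$ or the cotangent line $L$ at the first marked point. Let $Z\subset X^m$ be a closed subset which contains the images of $\M_{g,m}(\beta)$ and of $\M_{0,m}(\beta')$ for all $\beta'$ dividing $\beta$. We call a \emph{tautological polynomial} any polynomial with complex coefficients in the classes $\omega_i$, $\ev_i^*c_j(X)$ and $\kappa_a(c)$, where $c$ is a monomial in the Chern classes of $X$.

\begin{proposition}\label{prop:universal}
There are tautological polynomials $P_k$, depending only on $n,g,m,V$ and $k$, such that in $A_*(Z)$
\[
\tau\bigl(\ev_*(\OO^{\red}\otimes V)\bigr)=R+\sum_k\sum_{k\beta'=\beta}\ev_*\bigl(P_k\cap[U^m_{\beta'}]\bigr).
\]
For $g=0$ we have $R=0$, and the term $k=1$ is the contribution of the identity stratum. For $g=1$ the class $R$ equals $\ev_*[\M_{1,1}(\beta)]^{\red}$ plus terms of dimension at most one.
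\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:krr} and decompose the strata in the manner of \cite{GT}. For $g=1$ we put the identity stratum into $R$.

\smallskip
\emph{Step 1: pieces.} A point of a stratum is a stable map $(\Sigma,x_1,\ldots,x_m,f)$ with an automorphism $h$. Call a node \emph{balanced} if its stabilizer in $\langle h\rangle$ acts trivially on its smoothing parameter. The balanced nodes are those which can be smoothed in a deformation of the pair $(\Sigma,h)$. Normalize $\Sigma$ at all other nodes. We call the resulting connected components \emph{pieces}, and we mark on them the $x_i$ and the preimages of the nodes.

The automorphism $h$ permutes the pieces. The discrete data of this configuration, including which pieces are nonconstant, will be called its \emph{type}. The type is constant on a stratum. After a finite \'etale cover we may label the pieces and their marked points. Relative to the smooth stack of pairs $(\Sigma,h)$, the fixed part of the unreduced obstruction theory is
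\[
R\Gamma(\Sigma,f^*T_X)^h=R\Gamma(\Sigma/h,\bar f^*T_X),
\]
where $\bar f$ is the induced map on the quotient curve.

Each orbit of nonconstant pieces gives a cosection of the fixed obstruction sheaf, by restricting to the pieces in the orbit and adding their cosections. These cosections are jointly surjective, and their sum is $s$. If there are at least two such orbits, the reduced obstruction sheaf of the stratum surjects onto $\OO$, and the stratum contributes zero. We assume from now on that there is exactly one.

\smallskip
\emph{Step 2: the nonconstant piece.} Let $P$ be a nonconstant piece and let $a$ be the length of its orbit. Let $b$ be the order of $h_0=h^a$ on $P$, and put $k=ab$. The nodes of $P$ are balanced, so $(P,h_0)$ deforms to a smooth curve and $P\to\bar P=P/h_0$ has degree $b$ over every component. The map $\bar f|_{\bar P}$ has a class $\beta'$ with $k\beta'=\beta$.

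We claim that $\bar P$ has genus zero. Otherwise $g=1$, the piece $P$ has genus one, and the rest of $\Sigma$ consists of contracted trees. These would be unstable, as there is only one marked point, so $\Sigma=P$. Now $h$ fixes $x_1$ and has a quotient of genus one. The Riemann--Hurwitz formula on a smoothing gives $h=1$, a case we have set aside.

Forgetting the marked points and stabilizing $\bar f|_{\bar P}$ gives a factorization
\[
P\xrightarrow{\ \varphi\ }D\xrightarrow{\ f'\ }X,\qquad(D,f')\in\M_{0,0}(\beta').
\]
Let $\fN$ be the stack of triples $(P,h_0,\varphi:P\to D)$ of the given type, where $D\in\fM$ and $\varphi$ is an $h_0$-invariant pointed stable map of degree $b$ over every component. It does not depend on $X$. The stack $\fN$ is open and closed in the stack of stable maps to the fibers of $\fC\to\fM$ with an automorphism inducing a given permutation of the marked points. Hence it is proper and of Deligne--Mumford type over $\fM$. The map $\bar P\to D$ only contracts rational components, and it extends uniquely along deformations of $\bar P$. Hence $\fN$ is \'etale over the stack of pairs $(P,h_0)$, and in particular it is smooth.

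A component of $D$ contracted by $f'$ has at least three nodes, so $f'\varphi$ is stable exactly when $\varphi$ is. The moduli stack of the nonconstant piece is therefore
\[
Y_0=\fN\times_{\fM}\M_{0,0}(\beta').
\]
We have $R\Gamma(\bar P,\bar f^*T_X)=R\Gamma(D,f'^*T_X)$, and the cosections agree up to a nonzero factor. Thus $[Y_0]^{\red}=\nu^![\fN]$.

\smallskip
\emph{Step 3: gluing.} An orbit of constant pieces has a moduli stack of the form $N_j\times X$. Here $N_j$ is a smooth proper stack of stable curves with a cyclic action, independent of $X$. Its virtual class is the Euler class of $H^1(\bar P_j,\OO)\otimes T_X$, where $\bar P_j$ is the quotient curve.

The curve $\Sigma/h$ is glued from $\bar P$ and the $\bar P_j$ along a connected graph with at most $g$ loops. Up to finite \'etale maps whose degrees depend only on the type, the strata of this type form the locus in $Y_0\times\prod_j(N_j\times X)$ where the evaluation maps agree along the edges. By the normalization sequence, their virtual class is the pullback of the product class along one diagonal of $X$ for each edge. We use the edges of a spanning tree to identify each factor $X$ with the value of $f$ at a marked point of $P$. At most one diagonal is left over, and only when $g=1$.

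\smallskip
\emph{Step 4: the integrand.} The integrand in Theorem \ref{thm:krr} is a universal power series in the Chern characters of the eigenbundles of $V$, of the tangent complex of the stack of curves, and of $R\pi_*f^*T_X$. The first two are pulled back from $\fN\times\prod N_j$. The normalization sequence expresses the third through the pieces and the bundles $T_X$ at the nodes. A constant piece contributes products of classes on $N_j$ and Chern classes of $X$.

Let $\mathfrak P$ be the universal curve over $\fN$. By equivariant Grothendieck--Riemann--Roch, each eigenbundle of $R\Gamma(P,f^*T_X)$ has Chern character $\pi_*(\theta\cdot f^*\ch T_X)$, where $\theta$ is a class on $\mathfrak P$ independent of $X$. Its rank depends only on $n$ and the type, because $c_1(X)=0$.

Write products of such pushforwards as pushforwards from fiber powers of $\mathfrak P$, adding one factor for each point of $P$ at which $f$ is evaluated. Then integrate over the $N_j$ and push forward along $\varphi$. If no diagonal is left over, the contribution of the type becomes a universal sum of terms
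\[
(\ev_1,\ldots,\ev_m)_*\Bigl(\prod_{i=1}^r\ev_i^*c_{(i)}\cap\nu^!\Theta\Bigr),\qquad\Theta\in A_*(\fC^r),\quad r\ge m,
\]
where the $c_{(i)}$ are monomials in the Chern classes of $X$. By Lemma \ref{lem:broken} we may replace $\Theta$ by a polynomial in the $\omega_i$. Integrating out the last $r-m$ factors leaves a tautological polynomial on $U^m_{\beta'}$.

If a diagonal is left over, it involves two factors. We keep these and the factor of $x_1$, and integrate out the others. The result has dimension at most $(2n-2+3)-2n=1$, and we put it into $R$.

For fixed $k$ there are finitely many types, since stability bounds the constant pieces in terms of $k$ and $m$. Their sum defines $P_k$. Finally, if $g=0$ and $k=1$, then $h$ is trivial on $P$. It is also trivial on the contracted trees, since it fixes their marked points and their points of attachment. So only the identity stratum occurs.
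\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $g=0$ and $V=\OO$, and put $d_0=2n-2+m$. By Proposition \ref{prop:universal}, the class $\tau(\ev_*\OO^{\red})$ has no component of dimension greater than $d_0$. The degree zero part of $P_k$ is a constant $p_k$ independent of $X$, since $\kappa_1(1)=-2$ and $c_1(X)=0$. Also $p_1=1$. Therefore
\begin{equation}\label{eq:top}
\tau_{d_0}(\ev_*\OO^{\red})=\Bigl(\sum_kp_kS_k\Bigr)\GW^m=\Bigl(\sum_ka_kS_k\Bigr)\GV^m,
\end{equation}
where $a_1=1$ and the $a_k\in\C$ depend only on $n$, $m$ and $k$.

In Example \ref{ex:product} take $Z=C^m\times A$, which has dimension $d_0$. There $\GV^m_{[C]}=[Z]$, and $\GV^m_{d[C]}=0$ for $d>1$. In class $d[C]$ the right side of \eqref{eq:top} is $a_d[Z]$, so $a_d\in\Z$ by (I1). It follows that $\sum a_kS_k$ is invertible in $\DD_\Z$. For every $X$, then, $\GV^m_\beta$ is an integral combination of the classes $\tau_{d_0}(\ev_*\OO^{\red})$ attached to the divisors of $\beta$.

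For $m\le2$ we can choose $Z$ of dimension at most $d_0$, and (I1) proves (1).

For (2) we may assume that the $\gamma_i$ are homogeneous, of total degree $2d_0$. If $\dim X=4$, let $Z_1$ be the union of the images of the genus zero stable maps whose class divides $\beta$; it has dimension at most three. In the torsion free case let $Z_1=X$. By Lemma \ref{lem:lift} the restrictions of the $\gamma_i$ to $Z_1$ lift to classes $E_i$. On $Z=Z_1^m$, property (I2) gives
\[
\int(\gamma_1\times\cdots\times\gamma_m)\cap\tau_{d_0}(\ev_*\OO^{\red})=\int\ch(E_1\boxtimes\cdots\boxtimes E_m)\cap\tau(\ev_*\OO^{\red})\in\Z .
\]
This proves (2).
\end{proof}

\section{The proof of Theorem \ref{thm:one}}\label{sec:one}

Let $\dim X=4$. Let $Z\subset X$ be a closed subset containing the images of all stable maps of genus at most one in the classes under consideration. Let $E$ be a topological K-class on $Z$ with
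\[
\ch(E)=\gamma+\gamma_3+\cdots,\qquad\gamma\in H^4(Z,\Z),\quad\gamma_3\in H^6(Z,\Q).
\]
Definition \ref{def:one} makes sense for such $\gamma$, whether or not it extends to $X$. By (I2) the following numbers are integers:
\begin{align*}
K_\beta&=\textstyle\int\ch(E)\cap\tau\bigl(\ev_*\OO^{\red}_{\M_{1,1}(\beta)}\bigr),\\
K'_\beta&=\textstyle\int\ch(E)\cap\tau\bigl(\ev_*\OO^{\red}_{\M_{0,1}(\beta)}\bigr),\\
K''_\beta&=\textstyle\int\ch(E)\cap\tau\bigl(\ev_*(\OO^{\red}_{\M_{0,1}(\beta)}\otimes(L-1))\bigr).
\end{align*}

\begin{proposition}\label{prop:linear}
There are $y_1,y_2,y_3\in\DD_\C$, independent of $X$, $Z$ and $E$, such that
\begin{equation}\label{eq:linear}
\Bigl(\sum_k\sigma(k)S_k\Bigr)n_1(\gamma)=K-y_1K'-y_2K''-y_3\,\mu(\gamma).
\end{equation}
\end{proposition}

\begin{proof}
The class $[U^1_\beta]$ has dimension three, so only the terms of degree at most one in $P_k$ pair nontrivially with $\ch(E)$. Since $c_1(X)$ and $\kappa_2(1)$ act as zero, these terms are combinations of $1$, $\omega$ and $\kappa_0(c_2)$. The three resulting integrals form the vector
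\[
v_\beta=\bigl(\langle\gamma_3\rangle_{0,\beta},\ \langle\gamma\psi\rangle_{0,\beta},\ \langle\gamma,c_2(X)\rangle_{0,\beta}\bigr),\qquad\psi=c_1(L).
\]
The class $R$ of Proposition \ref{prop:universal} pairs with $\ch(E)$ to give $\langle\gamma\rangle_{1,\beta}$. Hence $K-\langle\gamma\rangle_1$, $K'$ and $K''$ are universal $\DD_\C$-linear functions of $v$. The same holds for $\mu(\gamma)$ by definition.

Consider the matrix over $\DD_\C$ which expresses $(K',K'',\mu)$ through $v$. Its coefficient of $S_1$ comes from the identity strata. The rows of this coefficient are $(1,*,*)$, $(0,1,0)$ and $(0,0,1)$, so the matrix is invertible. Thus $K-\langle\gamma\rangle_1$ is a universal combination of $K'$, $K''$ and $\mu$. Substituting Definition \ref{def:one} gives \eqref{eq:linear}.
\end{proof}

We will show that $y_1,y_2,y_3$ have integer coefficients by evaluating \eqref{eq:linear} on two examples. In both, the relevant classes are the multiples $d\ell$ of one class $\ell$, and we identify a function $F$ with $\sum_dF_{d\ell}S_d$.

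\begin{proposition}\label{prop:klein}
The series $y_1$ and $y_2$ lie in $\DD_\Z$.
\end{proposition}

\begin{proof}
Let $B=(\C/\Z[i])^2$. Let $S$ be its Kummer surface and $C\subset S$ the exceptional curve over the origin. The quaternion group $Q_8\subset SL_2(\Z[i])$ acts on $B$. Its quotient $G=Q_8/\{\pm1\}\simeq(\Z/2)^2$ acts symplectically on $S$ and faithfully on $C$. Let $G$ act freely by translations on an abelian surface $A$, and put
\[
X=(S\times A)/G,\qquad Z=(C\times A)/G .
\]
Then $Z\to A/G$ is a $\PP^1$-bundle. Let $\ell$ be the class of its fibers. A connected curve whose class is a positive rational multiple of $\ell$ is contracted in $A/G$ and in $B/Q_8$, and it meets $Z$ negatively. So it is supported on a fiber of $Z$.

The moduli stacks are thus free quotients of those of Example \ref{ex:product}, and $\langle\gamma\rangle_1=0$. The class $c_2(X)$ vanishes on the cover $C\times A$, so $\mu(\gamma)=0$. Hence $n_1(\gamma)=0$, and \eqref{eq:linear} shows that $y_1K'+y_2K''\in\DD_\Z$ for every $E$.

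In degree one, $\M_{0,1}(\ell)=Z$ is smooth of the reduced dimension, and $L$ is its relative cotangent bundle. If $E$ is the class of a point, then $(K'_\ell,K''_\ell)=(1,0)$.

The group $H^*(Z,\Z)$ is torsion free, and we claim that $\psi$ is primitive in it. It has degree $-2$ on the fibers, so it suffices to show that it is not divisible by $2$. Modulo $2$ it is the pullback of the class $w_2$ of the flat $SO(3)$-bundle on $A/G$ with holonomy $G$. Choose a map from a real two-torus to $A/G$ whose two basic loops have holonomies generating $G$. The lifts of these holonomies to $SU(2)$ anticommute, so $w_2\ne0$. This proves the claim.

By Poincar\'e duality there is $\gamma\in H^4(Z,\Z)$ with $\int_Z\gamma\psi=1$. For a lift $E$ of $\gamma$ we get $K''_\ell=1$. The two choices of $E$ give a $2\times2$ matrix over $\DD_\Z$ with rows $(K',K'')$, whose coefficient of $S_1$ has determinant one. This matrix is invertible over $\DD_\Z$, and the proposition follows.
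\end{proof}

The second example is a generalized Kummer fourfold, and we begin with its local model. Let $X_0\subset\operatorname{Hilb}^3(\C^2)$ consist of the subschemes with center of mass at the origin, and let $W\subset X_0$ be the punctual Hilbert scheme. Let $H$ be the first Chern class of the tautological bundle. It embeds $W$ as the cone over a twisted cubic. We index curve classes by their $H$-degree $d$. The invariants with an insertion $[W]$ are defined because $W$ is compact.

\begin{lemma}\label{lem:hilb}
On $X_0$ we have $W\cdot W=3$ and
\[
\langle[W],c_2\rangle_{0,d}=\frac{3\varepsilon_d}{d},\qquad\langle[W]\rangle_{1,d}=-\frac{d\,\varepsilon_d}{8}.
\]
\end{lemma}

\begin{proof}
Let $\C^*$ act on $\C^2$ with weights $t,-t$. It preserves the symplectic form of $X_0$. The fixed points $p_1,p_2,p_3$ correspond to the partitions $(3),(2,1),(1^3)$. The tangent weights are $\pm3t,\pm2t$ at $p_1$ and $p_3$, and $\pm3t,\pm t$ at $p_2$. The restrictions to the fixed points are
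\[
H=\pm(3,0,-3)\,t,\qquad c_2=-(13,10,13)\,t^2,\qquad c_4=(36,9,36)\,t^4 .
\]
The equations $\int_W1=\int_WH=0$ and $\int_WH^2=3$ force $[W]=(6,-3,6)\,t^2$. Hence $W\cdot W=3$ and $\int_Wc_2=-1$.

Okounkov and Pandharipande \cite[Theorem 1]{OP} computed quantum multiplication by $H$ on $\operatorname{Hilb}^3(\C^2)=X_0\times\C^2$. Its terms of positive degree in $q$ are diagonal in the Nakajima basis. On the class of $W\times\C^2$ they act by the terms of positive degree of
\[
(t_1+t_2)\,\frac32\left(3\,\frac{(-q)^3+1}{(-q)^3-1}-\frac{(-q)+1}{(-q)-1}\right).
\]
Dividing by $t_1+t_2$ gives the reduced invariants, and the coefficient of $q^d$ is then $-3\varepsilon_d$. By the divisor equation,
\[
\langle[W],c_2\rangle_{0,d}=-\frac{3\varepsilon_d}{d}\int_Wc_2=\frac{3\varepsilon_d}{d}.
\]

In genus one we use virtual localization \cite{GP}. Cut a fixed stable map at the nodes whose smoothing has nonzero weight. As in Step 1 of Proposition \ref{prop:universal}, only the loci with a single nonconstant piece contribute. This piece is a chain of covers of orbit closures in $W$, along which the weight of $H$ is strictly monotone. So it joins two distinct points $p_i$ and $p_j$, and all marked points and contracted components lie over its two ends.

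Let $w$ be the equivariant first Chern class of the tangent line to the chain at the end over $p_i$. Modulo divisors on which the chain breaks, the class at the other end is $-w$, and $dw=H_i-H_j$. Those divisors kill the reduced class, as in Lemma \ref{lem:broken}.

Compare with a bare end over $p_i$. A marked point with insertion $\gamma$ multiplies the contribution by $\gamma_i/w$. A contracted curve of genus one has obstruction class $c_{4,i}$, because the weights come in opposite pairs and $\lambda_1^2=0$. It multiplies the contribution by
\[
\frac{c_{4,i}}{w}\int_{\M_{1,1}}\frac1{w-\psi}=\frac{c_{4,i}}{24w^3}.
\]
By the string equation, a marked point on this curve again gives the factor $\gamma_i/w$. Let $G_{ij}$ be the total contribution of the bare chains of degree $d$ between $p_i$ and $p_j$, and put $w_{ij}=(H_i-H_j)/d$. Then
\begin{align*}
\langle\gamma,c_2\rangle_{0,d}&=\sum_{i<j}G_{ij}\,\frac{(\gamma_i-\gamma_j)(c_{2,i}-c_{2,j})}{w_{ij}^2},\\
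\langle\gamma\rangle_{1,d}&=\sum_{i<j}G_{ij}\,\frac{(\gamma_i-\gamma_j)(c_{4,i}-c_{4,j})}{24\,w_{ij}^4}.
\end{align*}
For each of the three pairs, $c_{4,i}-c_{4,j}=-d^2w_{ij}^2(c_{2,i}-c_{2,j})$. Therefore $\langle\gamma\rangle_{1,d}=-\frac{d^2}{24}\langle\gamma,c_2\rangle_{0,d}$. Taking $\gamma=[W]$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:kummer}
The series $y_3$ lies in $\DD_\Z$.
\end{proposition}

\begin{proof}
Let $X\subset\operatorname{Hilb}^3(A)$ be the generalized Kummer fourfold of an abelian surface $A$. Let $Z$ be the exceptional divisor of its Hilbert--Chow morphism, and let $\ell$ be the class of a general contracted curve. The divisor $Z$ contains $81$ disjoint copies $W_a$ of $W$, indexed by $a\in A[3]$. Near each of them $X$ is analytically isomorphic to $X_0$. Their complement is
\[
Z^\circ\simeq\PP^1\times(A\setminus A[3]),
\]
and its normal bundle is $\omega_{\PP^1}$. The curves whose classes are positive rational multiples of $\ell$ are the contracted ones. They lie in $Z$, and their classes are integer multiples of $\ell$, because $H_2(W,\Z)=\Z$ and $H\cdot\ell=1$.

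Consider the two classes
\[
\ev_{1*}\bigl(\ev_2^*c_2\cap[\M_{0,2}(d\ell)]^{\red}\bigr),\qquad\ev_*[\M_{1,1}(d\ell)]^{\red}
\]
in $A_2(Z)$. Over $Z^\circ$ the moduli stacks and the K-classes of their obstruction theories agree with those of Example \ref{ex:product}. These data determine the virtual classes \cite{Si}. Since $c_2$ restricts to zero on $Z^\circ$, both classes vanish there, so both are combinations of the $[W_a]$. We find the coefficients by intersecting with $W_a$ in $X$. By Lemma \ref{lem:hilb} the two classes are
\[
\frac{\varepsilon_d}{d}\sum_a[W_a]\qquad\text{and}\qquad-\frac{d\,\varepsilon_d}{24}\sum_a[W_a].
\]

Next consider the exact sequence
\[
H^4(Z,\Z)\longrightarrow\bigoplus_aH^4(W_a,\Z)\longrightarrow H^5_c(Z^\circ,\Z)\simeq H_1(Z^\circ,\Z)\simeq\Z^4 .
\]
The first map has finite cokernel because $W_a\cdot W_b=3\delta_{ab}$. The last group is torsion free, so the first map is surjective. Choose $\gamma\in H^4(Z,\Z)$ with $\sum_a\int_{W_a}\gamma=1$, and lift it to $E$ by Lemma \ref{lem:lift}. Then
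\[
\langle\gamma,c_2\rangle_{0,d\ell}=\frac{\varepsilon_d}{d},\qquad\langle\gamma\rangle_{1,d\ell}=-\frac{d\,\varepsilon_d}{24}.
\]
By Definition \ref{def:one}, $\mu(\gamma)=S_1$ and $n_1(\gamma)=0$. Equation \eqref{eq:linear} now reads $y_3=K-y_1K'-y_2K''$, and the right side lies in $\DD_\Z$ by Proposition \ref{prop:klein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $Z=X$ and lift $\gamma$ by Lemma \ref{lem:lift}(2). The functions $K$, $K'$ and $K''$ are integer valued, and so is $\mu(\gamma)$ by \eqref{eq:mu}. By Propositions \ref{prop:klein} and \ref{prop:kummer}, the right side of \eqref{eq:linear} is integer valued. Since $\sum\sigma(k)S_k$ is invertible in $\DD_\Z$, so is $n_1(\gamma)$.
\end{proof}

We finish with an example which was not used in the proof. Let $\gamma$ be the square of the hyperplane class on $T^*\PP^2$. Then $c_2=-3\gamma$, and by \cite{COT}
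\[
\langle\gamma,c_2\rangle_{0,d}=\frac{3(-1)^d}{d},\qquad\langle\gamma\rangle_{1,d}=\frac{(-1)^{d-1}d}{8}.
\]
The formula for primitive classes, applied in degree two, would give $-3/16$. Definition \ref{def:one} gives $\mu(\gamma)=-3(1-S_3)^{-1}$. Put $T=\sum(-1)^{k-1}kS_k$, so that $\sum k\varepsilon_kS_k=(1-9S_3)T$. Then
\[
\Bigl(\sum_k\sigma(k)S_k\Bigr)n_1(\gamma)=\frac T8\left(1-\frac{1-9S_3}{1-S_3}\right)=T\,(S_3+S_9+S_{27}+\cdots).
\]
All denominators cancel, and the first values are $n_{1,1}=n_{1,2}=0$ and $n_{1,3}=1$.

\end{document}
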